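\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rnorm}{{\ell_r,\dots,\ell_r}}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\sol}{Sol}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal arithmetic expanders and sharp deviation bounds for random tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
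\maketitle

\begin{abstract}
Bri\"et and Rao proved that a suitable set of $O_{p,\eps}(p^{(1-1/p+o(1))n})$ directions in $\F_p^n$ estimates the fraction of lines in every set of density $\alpha$ to within $\eps\alpha$, and that the spectral form of this property requires $\Omega_p(n^{p-1})$ directions. We show that $O_{p,\eps}(n^{p-1})$ directions suffice. More generally, translation invariant systems in $t$ variables have arithmetic expanders of size $O_{t,\eps}((\log|\Gamma|)^{t-1})$ over finite Abelian groups $\Gamma$. Over $\F_p^n$, for small fixed $\eps$, the minimal size has order exactly $n^{s+1}$, where $s$ is the true complexity of the system. We also find the optimal power of the dimension in the Bri\"et--Rao deviation bound for random $t$-linear forms on $\ell_r$, for all $2\le r\le t$. The expanders are sums of small-bias sets. The deviation bound comes from matrix concentration on tensor powers.
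\end{abstract}

\section{Introduction}

Throughout, groups are finite and multisets are nonempty and counted with multiplicity. Functions on a finite set carry the normalized norms $\|f\|_r=(\E|f|^r)^{1/r}$, and vectors in $\R^n$ carry the usual norms $\|x\|_{\ell_r}$.

\subsection{Cayley hypergraphs}
The Alon--Roichman theorem~\cite{AR} says that $O_\eps(\log|\Gamma|)$ random elements of a group $\Gamma$ are likely to generate a Cayley graph with spectral gap at least $1-\eps$. Bri\"et and Rao~\cite{BR} proposed the following setting for hypergraph analogues.

Let $q\in\Z^t$ be such that every map $u\mapsto u^{q_j}$ permutes $\Gamma$. For a multiset $S\subseteq\Gamma^t$, the hypergraph $\cay^{(t)}(\Gamma,q,S)$ has an edge $\{u^{q_1}g[1],\dots,u^{q_t}g[t]\}$ for each $u\in\Gamma$ and $g\in S$. Its edges are counted by the form
\[
\Lambda_S(f_1,\dots,f_t)=\E_{g\in S}\E_{u\in\Gamma}\prod_{j=1}^t f_j\big(u^{q_j}g[j]\big).
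\]
If $K$ and $H$ are the hypergraphs of $S$ and $S'$, then the expansion of $H$ relative to $K$ is
\begin{equation}\label{eq:lambda}
\lambda_K(H)=\sup\big|\E_{\pi}(\Lambda_{S'}-\Lambda_S)(f_{\pi(1)},\dots,f_{\pi(t)})\big|.
\end{equation}
Here $\pi$ is a uniform permutation of $[t]$ and the supremum is over real functions with $\|f_j\|_t\le1$. It is shown in~\cite{BR} that $|\Gamma|^{1-1/t+o(1)}$ independent samples from $S$ are likely to give $\lambda_K(H)\le\eps$.

\subsection{Arithmetic expanders}
Now let $\Gamma$ be Abelian and let $C$ be an integer matrix with $Cq=0$. The solution set $\sol(C)=\{h\in\Gamma^t:Ch=0\}$ is a group containing the tuples $(q_1u,\dots,q_tu)$. Let $K=\cay^{(t)}(\Gamma,q,\sol(C))$.

\begin{definition}
A multiset $S'\subseteq\sol(C)$ is a \emph{$(C,q,\Gamma,\eps)$-arithmetic expander} if $\lambda_K(\cay^{(t)}(\Gamma,q,S'))\le\eps$.
\end{definition}

This agrees with~\cite{BR}, where $S'$ is drawn from a fixed set of representatives modulo the tuples $(q_1u,\dots,q_tu)$. For $t$-term arithmetic progressions (APs) and $q=(1,\dots,1)$, an expander amounts to a multiset $D$ of common differences. Taking $f_j=1_A$ in~\eqref{eq:lambda} shows that a set $A$ of density $\alpha$ contains the same fraction of the APs with difference in $D$ as of all APs, up to $\eps\alpha$. For lines in $\F_p^n$, which is the case $t=p$, the results of~\cite{BR} place the minimal size of $D$ between $\Omega_p(n^{p-1})$ and $p^{(1-1/p+o(1))n}$.

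\subsection{Random tensors}
We identify a $t$-linear form $A$ on $\R^n$ with its array of coefficients, and put
\[
\|A\|_\rnorm=\sup\{|A(x_1,\dots,x_t)|:\|x_j\|_{\ell_r}\le1\text{ for all }j\}.
\]
Let $\Pi_n^{(t)}$ be the set of forms such that, whenever one index is fixed, the absolute values of the remaining coefficients sum to at most $1$. The upper bound of~\cite{BR} follows from a Hoeffding-type inequality for independent random elements of $\Pi_n^{(t)}$. Finding the optimal form of that inequality is posed there as an open problem.

\subsection{Subsequent work}
For bounded test functions and fixed $\eps$, the exponent $1-1/t$ has since been lowered to $1-2/t$. For even $t$ see~\cite{BDG,BG}. For odd $t$ this exponent appears in Szemer\'edi's theorem with random differences~\cite{BC} and in lower bounds for locally decodable codes~\cite{AGKM,BHKL,JM}. Dahia~\cite{Dah} recently showed that $O(N^{1-c/\log\log t})$ random differences suffice for Szemer\'edi's theorem in $[N]$, which is better for large $t$. All of these bounds are powers of the size of the group. Lower bounds of order $n^{t-1}$ for random differences in $\F_p^n$ are proved in~\cite{Alt,Bri,AT}.

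For arbitrary $t$-linear forms, Bandeira, Gopi, Jiang, Lucca and Rothvoss~\cite{BGJLR} showed that the type-2 constant of $\|\cdot\|_\rnorm$ is $n^{1/2-1/r}$, up to a logarithm, when $r\ge2t$; see also~\cite{Ade}.

\section{Our results}

\subsection{Arithmetic expanders of optimal size}
Our first result gives expanders of polylogarithmic size over every Abelian group.

\begin{theorem}\label{thm:sum}
For every $t\ge2$ there is a $c(t)$ such that the following holds. Let $\Gamma$ be a nontrivial Abelian group, let $C,q$ be as above, let $\eps\in(0,1)$ and let $k\ge c(t)\eps^{-2^{t-1}}\log|\Gamma|$. Choose independent uniform elements $y_{l,i}\in\sol(C)$ for $l\in[t-1]$ and $i\in[k]$. Then, with probability at least $3/4$, the $k^{t-1}$ sums
\[
y_{1,i_1}+\dots+y_{t-1,i_{t-1}},\qquad i_1,\dots,i_{t-1}\in[k],
\]
form a $(C,q,\Gamma,\eps)$-arithmetic expander.
\end{theorem}

This closes the exponential gap for lines.

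\begin{corollary}\label{cor:lines}
For every prime $p\ge3$ and $\eps\in(0,1)$, there is a set $D\subseteq\F_p^n$ of $O_{p,\eps}(n^{p-1})$ directions that is an arithmetic expander for lines with parameter $\eps$. In particular, for every $A\subseteq\F_p^n$ of density $\alpha$, the fraction of lines with direction in $D$ that lie in $A$ differs from the fraction of all lines that lie in $A$ by at most $\eps\alpha$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:sum} with $t=p$. Any two of the $O_{p,\eps}(n^{p-1})$ sums have the same direction with probability $p^{-n}$, so for large $n$ the directions are distinct with high probability. For bounded $n$ take $D=\F_p^n$.
\end{proof}

For other systems the exponent $t-1$ need not be optimal, and our second result finds the correct one over $\F_p^n$. Suppose that $p$ divides no $q_j$. Extend $q$ to a basis $q,v_1,\dots,v_m$ of the kernel of $C$ in $\F_p^t$ and define the linear forms
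\begin{equation}\label{eq:forms}
\psi_j(u,y)=q_ju+\phi_j(y),\qquad \phi_j(y)=v_1[j]y[1]+\dots+v_m[j]y[m].
\end{equation}
The system is \emph{nondegenerate} if no two $\psi_j$ are proportional. Its \emph{true complexity}~\cite{GW,Man} is then the largest $s\ge0$ for which $\psi_1^{\otimes s},\dots,\psi_t^{\otimes s}$ are linearly dependent over $\F_p$. One always has $s\le t-2$.

\begin{theorem}\label{thm:exact}
Let $p$ be a prime and let $(C,q)$ be a nondegenerate system over $\F_p$ in $t\ge2$ variables, with true complexity $s$. There are $c=c(C,q,p)$ and $c'=c'(t)>0$ such that for every $n\ge1$:
\begin{enumerate}
\item for every $\eps\in(0,1)$ there is a $(C,q,\F_p^n,\eps)$-arithmetic expander of size at most $c\,\eps^{-c}n^{s+1}$;
\item if $\eps<1/(2^{t+1}t!)$, then every such expander has size at least $c'n^{s+1}$.
\end{enumerate}
\end{theorem}

For example, the minimal size has order $n^{t-1}$ for $t$-term APs with $t\le p$. It has order $n^2$ for any single equation with $t\ge3$ nonzero coefficients, such as the Sidon equation.

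\subsection{A sharp deviation bound}
Our third result concerns independent samples. From here on, $n\ge2$ whenever it is the dimension of a form.

\begin{theorem}\label{thm:dev}
For every $t\ge3$ there are $c,c'>0$ such that the following holds. Let $A_1,\dots,A_k$ be independent random elements of $\Pi_n^{(t)}$, let $r\ge2$ and let $\eps>0$. Then
\begin{equation}\label{eq:dev}
\Pr\Big[\Big\|\frac1k\sum_{i=1}^k(A_i-\E A_i)\Big\|_\rnorm>\eps\Big]\le c'\exp\Big(-\frac{ck\eps^2}{\sigma^2}\Big),
\end{equation}
where
\[
\sigma=n^{\frac12-\frac1r}\max\big\{1,n^{1-\frac1t-\frac{t-1}{r}}\big\}(\log n)^{t+\frac12}.
\]
\end{theorem}

The bound in~\cite{BR} has $\frac1{2t}$ in place of $\frac1t$. At $r=t$, the case needed for expansion, the power of $n$ thus drops from $\frac12-\frac1{2t}$ to $\frac12-\frac1t$. That it can be lowered was conjectured in~\cite{BR}.

\begin{remark}[Optimality]
For $2\le r\le t$ we have $\sigma=n^{1/2-1/r}(\log n)^{t+1/2}$, which is optimal up to the logarithm. Indeed, take $k=n$ and $A_i=\epsilon_i\,x_1(i)x_2(1)\cdots x_t(1)$, with independent uniform signs $\epsilon_i$. The norm in~\eqref{eq:dev} then always equals $n^{-1/r}$, so any valid $\sigma$ is $\Omega(n^{1/2-1/r})$.
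\end{remark}

\begin{corollary}\label{cor:random}
Let $t\ge3$, let $\Gamma$ be any group of order $n\ge2$ and let $K=\cay^{(t)}(\Gamma,q,S)$. If $S'$ consists of $k\ge c(t)\eps^{-2}n^{1-2/t}(\log n)^{2t+1}$ independent uniform samples from $S$, then $\lambda_K(\cay^{(t)}(\Gamma,q,S'))\le\eps$ with probability at least $1/2$.
\end{corollary}

\begin{proof}
The forms $n\Lambda_{\{g\}}$ lie in $\Pi_n^{(t)}$ and have mean $n\Lambda_S$. Apply Theorem~\ref{thm:dev} with $r=t$.
\end{proof}

The same method extends the range $r\ge2t$ of~\cite{BGJLR}.

\begin{theorem}\label{thm:type}
Let $t\ge2$ and $r\ge2\lceil t/2\rceil$. For all $t$-linear forms $A_1,\dots,A_k$ on $\R^n$ and independent uniform signs $\epsilon_i$,
\[
\E\Big\|\sum_i\epsilon_iA_i\Big\|_\rnorm\le c(t)\,n^{\frac12-\frac1r}\sqrt{\log n}\,\Big(\sum_i\|A_i\|_\rnorm^2\Big)^{1/2}.
\]
\end{theorem}

\subsection*{Open problems}
The generators in Theorems~\ref{thm:sum} and~\ref{thm:exact} are not independent. We have not been able to decide whether polylogarithmically many \emph{independent} random differences suffice, which would be a counting analogue of a conjecture of Frantzikinakis, Lesigne and Wierdl~\cite{FLW}. For fixed $\eps$, Corollary~\ref{cor:random} extends the exponent $1-2/t$ to the spectral norm but does not lower it. We also do not know whether Theorem~\ref{thm:sum} is optimal for APs in cyclic groups, or whether Theorem~\ref{thm:dev} is optimal for $r>t$. A power saving at $r=\infty$ would improve the known lower bounds for locally decodable codes.

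\section{Proof of Theorem~\ref{thm:sum}}

A random element $Y$ of an Abelian group $G$ is \emph{$\eta$-biased} if $|\E\chi(Y)|\le\eta$ for every nontrivial character $\chi$. Let $U$ be uniform on $G$. By Parseval's identity, every function $v$ from $G$ to a Hilbert space then satisfies
\begin{equation}\label{eq:parseval}
\E_{w\in G}\big\|\E v(w+Y)-\E v(U)\big\|^2\le\eta^2\,\E\|v(U)\|^2.
\end{equation}
A \emph{correlation of length $t$} on $G$ is a function of the form
\[
F(y)=\E_{x\in X}\prod_{j=1}^tf_j(T_j^yx),
\]
where $T_1,\dots,T_t$ are pairwise commuting actions of $G$ on a finite set $X$ and the $f_j$ are complex valued.

Viola~\cite{Vio} proved that a sum of $d$ independent small-bias variables fools polynomials of degree $d$. The next lemma is a Hilbert space version of his induction.

\begin{lemma}\label{lem:fool}
Let $t\ge2$, let $\eta\in[0,1]$ and let $Y_1,\dots,Y_{t-1}$ be independent and $\eta$-biased. Every correlation $F$ of length $t$ satisfies
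\[
\big|\E F(Y_1+\dots+Y_{t-1})-\E F(U)\big|\le5\eta^{2^{2-t}}\prod_{j=1}^t\|f_j\|_t.
\]
\end{lemma}

\begin{proof}
Put $\delta_1=0$ and $\delta_t=(4\delta_{t-1}+\eta^2)^{1/2}$. Then $\delta_2=\eta$, and $\delta_t\le5\eta^{2^{2-t}}$ by induction. We first bound the left-hand side by $\delta_t\prod_j\|f_j\|_{p_j}$, where $(p_1,\dots,p_t)=(2,4,\dots,2^{t-1},2^{t-1})$. We use induction on $t$, starting from the fact that correlations of length $1$ are constant.

The actions $R_j^y=T_j^yT_1^{-y}$ commute, and a change of variables gives
\[
F(y)=\E_xf_1(x)v_y(x),\qquad v_y=\prod_{j\ge2}f_j\circ R_j^y.
\]
Let $N=\prod_{j\ge2}\|f_j\|_{p_j}$. By H\"older's inequality, $\|v_y\|_2\le N$. Let $W=Y_1+\dots+Y_{t-2}$ and $\nu(a)=\Pr[Y_{t-1}=a]-1/|G|$, and define
\[
\Phi(w)=\Big\|\sum_a\nu(a)v_{w+a}\Big\|_2^2=\sum_{a,b}\nu(a)\nu(b)\langle v_{w+a},v_{w+b}\rangle.
\]
By Cauchy--Schwarz, the quantity to be bounded is at most $\|f_1\|_2(\E\Phi(W))^{1/2}$.

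For fixed $a$ and $b$, the map $w\mapsto\langle v_{w+a},v_{w+b}\rangle$ is a correlation of length $t-1$. Its functions are $(f_j\circ R_j^a)\overline{(f_j\circ R_j^b)}$ for $j\ge2$, and their $p_j/2$-norms are at most $\|f_j\|_{p_j}^2$. Since $\sum_a|\nu(a)|\le2$, the induction hypothesis and~\eqref{eq:parseval} give
\[
\E\Phi(W)\le\E\Phi(U)+4\delta_{t-1}N^2\le(\eta^2+4\delta_{t-1})N^2.
\]
This completes the induction.

By symmetry, the bound holds for every rearrangement of $(p_1,\dots,p_t)$. The rearrangements of $(1/p_1,\dots,1/p_t)$ have average $(1/t,\dots,1/t)$, so the lemma follows from the multilinear Riesz--Thorin theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $G=\sol(C)$ and $\eta=(\eps/5)^{2^{t-2}}$, and let $Y_l$ be uniform on the multiset $\{y_{l,1},\dots,y_{l,k}\}$. By Hoeffding's inequality and a union bound, all $Y_l$ are $\eta$-biased except with probability $4t|\Gamma|^te^{-k\eta^2/4}\le1/4$.

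The function $h\mapsto\E_u\prod_jf_j(q_ju+h[j])$ is a correlation of length $t$ on $G$. To see this, take $X=\Gamma$, the actions $T_j^hu=u+q_j^{-1}h[j]$ and the functions $u\mapsto f_j(q_ju)$. Lemma~\ref{lem:fool} now bounds every term of the average in~\eqref{eq:lambda} by $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

Let $\Gamma=\F_p^n$. The solutions of the system are the tuples $(\psi_j(u,y))_{j\in[t]}$ with $u\in\Gamma$ and $y\in\Gamma^m$. A multiset of solutions enters~\eqref{eq:lambda} only through its multiset $D\subseteq\Gamma^m$ of $y$-coordinates. We write
\[
\Delta(f_1,\dots,f_t)=\big(\E_{y\in D}-\E_{y\in\Gamma^m}\big)\,\E_{u\in\Gamma}\prod_jf_j(\psi_j(u,y)).
\]
A function is \emph{$1$-bounded} if it takes values in $[-1,1]$.

\subsection{The construction}
Let $\eta\in(0,1)$ be a parameter and put $M=\lceil\log_p(2/\eta)\rceil$. A fixed nonzero $\theta\in\Gamma$ is orthogonal to the image of a uniformly random linear map $\F_p^M\to\Gamma$ with probability $p^{-M}\le\eta/2$. By Hoeffding's inequality and a union bound, there is therefore a multiset $\mathcal B$ of $k=O_p(n/\eta^2)$ such maps with
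\begin{equation}\label{eq:B}
\Pr_{B\in\mathcal B}[\theta\perp\operatorname{im}B]\le\eta\qquad\text{for all }\theta\ne0.
\end{equation}
Let $Y=(Bz_1,\dots,Bz_m)$, where $B\in\mathcal B$ and $z_1,\dots,z_m\in\F_p^M$ are independent and uniform. By~\eqref{eq:B}, $Y$ is $\eta$-biased on $\Gamma^m$. Take independent copies $Y_0,\dots,Y_s$ of $Y$, and let $D$ list the value of $Y_0+\dots+Y_s$ for every outcome of the underlying choices. Then
\begin{equation}\label{eq:size}
|D|=(kp^{Mm})^{s+1}\le(2/\eta)^{O(1)}n^{s+1}.
\end{equation}
Implied constants in this section depend on $C$, $q$ and $p$.

The reason for using the maps $B$ is that $D$ is now a mixture of subgroups of the form $H^m$. On each of these we can apply the usual theory of linear systems.

\subsection{Control by a Gowers norm}
For subspaces $H_0,\dots,H_s$ of $\Gamma$ and a real function $f$, put
\[
[f]_{H_0,\dots,H_s}=\E_{x\in\Gamma}\,\E_{h_0\in H_0,\dots,h_s\in H_s}\prod_{\omega\in\{0,1\}^{s+1}}f(x+\omega\cdot h).
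\]
Thus $[f]:=[f]_{\Gamma,\dots,\Gamma}$ is the $2^{s+1}$-th power of the Gowers norm $\|f\|_{U^{s+1}}$. We use the following form of the true complexity theorem.

\begin{theorem}[Manners {\cite[Theorem~1.1.5]{Man}}]\label{thm:manners}
There is a $\gamma\in(0,1]$, depending only on $p$ and the forms $\psi_j$, such that for every finite $\F_p$-vector space $H$, all $1$-bounded $f_1,\dots,f_t$ on $H$ and every $i\in[t]$,
\[
\Big|\E_{w\in H^{m+1}}\prod_jf_j(\psi_j(w))\Big|\le\big(\|f_i\|_{U^{s+1}(H)}^{2^{s+1}}\big)^{\gamma}.
\]
\end{theorem}

\begin{lemma}\label{lem:control}
For $1$-bounded $f_1,\dots,f_t$ and every $i\in[t]$,
\[
|\Delta(f_1,\dots,f_t)|\le2\big([f_i]+(s+1)\eta\big)^\gamma.
\]
\end{lemma}

\begin{proof}
The average over $\Gamma^m$ is at most $[f_i]^\gamma$ in absolute value, by Theorem~\ref{thm:manners}. To treat the average over $D$, let $H_l$ be the image of the map used for $Y_l$ and put $H=H_0+\dots+H_s$. Given these maps, $Y_0+\dots+Y_s$ is uniform on $H^m$. The conditional average is therefore
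\[
\E_{z\in\Gamma}\,\E_{w\in H^{m+1}}\prod_jf_j\big(q_jz+\psi_j(w)\big).
\]
Apply Theorem~\ref{thm:manners} on $H$ for each $z$. By Jensen's inequality, the average over $D$ is at most $(\E[f_i]_{H,\dots,H})^\gamma$ in absolute value.

For a subspace $V$ and a $1$-bounded function $g$ we have
\[
\E_{x\in\Gamma,h\in V}\,g(x)g(x+h)=\sum_{\theta\perp V}|\widehat g(\theta)|^2.
\]
This sum can only grow when $V$ shrinks. Applying this to one direction $h_l$ at a time, with the others fixed, gives $[f_i]_{H,\dots,H}\le[f_i]_{H_0,\dots,H_s}$. By~\eqref{eq:B}, the expectation of the sum for $V=H_l$ exceeds its value for $V=\Gamma$ by at most $\eta$. Since the $H_l$ are independent, we can replace them by $\Gamma$ one at a time. This gives $\E[f_i]_{H_0,\dots,H_s}\le[f_i]+(s+1)\eta$.
\end{proof}

\subsection{Dual functions}
The \emph{dual function} of $f$ is
\[
\cD f(x)=\E_{h\in\Gamma^{s+1}}\prod_{\omega\ne0}f(x+\omega\cdot h).
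\]
It is $1$-bounded if $f$ is, and $\E[f\,\cD f]=[f]$.

\begin{lemma}\label{lem:dual}
For $1$-bounded $f_1,\dots,f_t$ we have $|\Delta(\cD f_1,\dots,\cD f_t)|\le5\eta^{2^{-s}}$.
\end{lemma}

\begin{proof}
We show that $F(y)=\E_u\prod_j\cD f_j(\psi_j(u,y))$ is a correlation of length $s+1$ on $\Gamma^m$. Substituting $h_l-\phi_j(y_l)$ for $h_l$ gives
\[
\cD f_j\big(\psi_j(u,y_0+\dots+y_s)\big)=\E_h\prod_{\omega\ne0}f_j\Big(q_ju+\omega\cdot h+\sum_{l:\,\omega_l=0}\phi_j(y_l)\Big).
\]
Every factor is independent of at least one $y_l$. Grouping the factors accordingly, we get
\[
F(y_0+\dots+y_s)=\E_\xi\prod_{l=0}^sg_l(\xi,y_0,\dots,y_s),
\]
where $\xi$ consists of $u$ and one tuple $h$ for each $j$, and $g_l$ is $1$-bounded and does not depend on $y_l$.

Let $X$ be the set of tuples $(\xi,y_0,\dots,y_s)$ with $y_0+\dots+y_s=0$. Let $T_l^y$ add $y$ to $y_0$ and subtract it from $y_l$, so that $T_0$ is trivial. These actions commute, and
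\[
F(y)=\E_{x\in X}\prod_lg_l(\xi,y_0+y,y_1,\dots,y_s)=\E_{x\in X}\prod_lg_l(T_l^yx).
\]
Append the constant function $1$ and apply Lemma~\ref{lem:fool} with length $s+2$.
\end{proof}

\subsection{The upper bound}
We first treat bounded functions. We replace them by dual functions one at a time, a device that Manners calls stashing~\cite{Man}.

\begin{lemma}\label{lem:bounded}
For every $\delta\in(0,1)$ there is an $\eta$ with $(\delta/2)^{O(1)}\le\eta\le\delta$ such that $|\Delta(f_1,\dots,f_t)|\le\delta$ for all $1$-bounded $f_1,\dots,f_t$.
\end{lemma}

\begin{proof}
Put $\delta_0=\delta$ and $\delta_i=(\delta_{i-1}/2)^{2/\gamma}$. Choose $\eta\ge(\delta/2)^{O(1)}$ so that $2(s+1)\eta\le\delta_t$ and $5\eta^{2^{-s}}<\delta_t$.

Suppose that $|\Delta(f_1,\dots,f_t)|\ge\delta_{i-1}$. For each $y$ the point $\psi_i(u,y)$ is uniform on $\Gamma$. Hence, as a function of its $i$th argument $f$, the form $\Delta$ equals $2\E[fg]$ for some $1$-bounded $g$. By Cauchy--Schwarz, $\E g^2\ge\delta_{i-1}^2/4$. Taking $f=g$ in Lemma~\ref{lem:control} gives
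\[
[g]\ge\delta_i-(s+1)\eta\ge\delta_i/2.
\]
So replacing $f_i$ by $\cD g$ gives $\Delta$ the value $2[g]\ge\delta_i$.

If the lemma failed, doing this for $i=1,\dots,t$ would produce $t$ dual functions on which $\Delta\ge\delta_t$. This contradicts Lemma~\ref{lem:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(1)]
Let $\delta=(\eps/(4t+1))^{t+1}$ and take $\eta$ from Lemma~\ref{lem:bounded}. The size bound follows from~\eqref{eq:size}.

Let $\|f_j\|_t\le1$ for all $j$ and put $R=\delta^{-1/(t+1)}$. Write $f_j=g_j+h_j$, where $g_j=f_j1_{|f_j|\le R}$. Then $|\Delta(g_1,\dots,g_t)|\le\delta R^t=1/R$. The remainder is the sum of the $t$ terms $\Delta(g_1,\dots,g_{i-1},h_i,f_{i+1},\dots,f_t)$.

Fix $i$ and any $j\ne i$, and let $y$ be uniform on either $D$ or $\Gamma^m$. The point $x=\psi_i(u,y)$ is uniform and independent of $y$. By nondegeneracy, $\psi_j(u,y)=(q_j/q_i)x+\phi(y)$ for a nonzero linear form $\phi$, and $\phi(y)$ is $\eta$-biased. The functions $|h_i|^{t/2}$ and $|f_j|^{t/2}$ have $2$-norm at most $1$, so~\eqref{eq:parseval} gives
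\[
\E\big[|h_i(\psi_i)|^{t/2}|f_j(\psi_j)|^{t/2}\big]\le\E|h_i|^{t/2}\,\E|f_j|^{t/2}+\eta\le R^{-t/2}+\eta.
\]
By H\"older's inequality, the $i$th term is at most $2(R^{-t/2}+\eta)^{2/t}\le4/R$ in absolute value. Hence $|\Delta(f_1,\dots,f_t)|\le(4t+1)/R=\eps$.
\end{proof}

\subsection{The lower bound}
As in~\cite{BR,Alt,Bri}, we interpolate a polynomial through $D$. An extra averaging step deals with the permutation in~\eqref{eq:lambda}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}(2)]
Choose $R=R(t)$ with $(1-2^{-t})^R\le1/(2\,t!)$, and put $b=\lfloor n/(R(s+1))\rfloor$. It suffices to show that no $D$ with $1\le|D|<b^{s+1}$ gives an expander. Fix $R(s+1)$ disjoint blocks of $b$ coordinates, and write $z_{i,l}$ for the restriction of $z\in\Gamma$ to block $(i,l)$, where $i\in[R]$ and $0\le l\le s$.

For an $(s+1)$-linear form $T$ on $\F_p^b$, let $P(z)=T(z_{i,0},\dots,z_{i,s})$. For $a\in\F_p^t$, let
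\[
Q_{a,P}(w)=\sum_ja_jP(\psi_j(w)),\qquad w=(u,y)\in\Gamma^{m+1}.
\]
This is an $(s+1)$-linear form in the blocks $(i,0),\dots,(i,s)$ of $w$, with coefficient tensor $(\sum_ja_j\psi_j^{\otimes(s+1)})\otimes T$. If $a\ne0$ and $T\ne0$, it is nonzero by the definition of $s$. It then takes a nonzero value with probability at least $(1-1/p)^{s+1}\ge2^{-t}$.

Fix $a\ne0$ with $\sum_ja_jq_j\psi_j^{\otimes s}=0$. For this $a$, every monomial of $Q_{a,P}$ that involves $u$ has coefficient zero. The forms $T$ make up a space of dimension $b^{s+1}>|D|$. So for each $i\in[R]$ there is a nonzero $P_i$ as above such that $Q_{a,P_i}(u,y)=0$ for all $u\in\Gamma$ and $y\in D$.

Let $\rho\in\F_p^R$ be uniform, let $\zeta$ be a primitive $p$th root of unity, and put $f_j=\zeta^{a_j\sum_i\rho_iP_i}$. For every permutation $\pi$ and every $w$,
\[
\E_\rho\prod_jf_{\pi(j)}(\psi_j(w))=1\big[Q_{a\circ\pi,P_i}(w)=0\text{ for all }i\in[R]\big].
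\]
For uniform $w$ these $R$ events are independent, so the right-hand side has mean at most $1/(2\,t!)$. For $y\in D$ it is nonnegative, and it equals $1$ when $\pi$ is the identity. Hence some $\rho$ satisfies
\[
|\E_\pi\Delta(f_{\pi(1)},\dots,f_{\pi(t)})|\ge1/(2\,t!).
\]
Splitting each $f_j$ into real and imaginary parts shows that~\eqref{eq:lambda} is at least $1/(2^{t+1}t!)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:dev} and~\ref{thm:type}}

In this section the $\epsilon_i$ are independent uniform signs, $A_\epsilon=\sum_i\epsilon_iA_i$, and $\lesssim$ hides factors depending only on the number of arguments of the forms. We refer to the arguments as \emph{slots}. For a set $Q$ of slots, $A[Q;x]$ is the array obtained from $A$ by substituting $x_j$ in every slot $j\notin Q$. Its Euclidean norm is $\|A[Q;x]\|$. In particular, $A[\emptyset;x]=A(x)$. For numbers $\beta_j$ we write $\beta_Q=\prod_{j\in Q}\beta_j$.

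\subsection{Reduction to matrices}
Lifting a form to a matrix on tensor powers goes back to Kerenidis and de Wolf~\cite{KdW}, and is also the idea behind the Kikuchi matrices of~\cite{AGKM,BHKL,JM}. Those arguments discard atypical rows of the matrix. We instead measure the variance only on the vectors of interest, which gives the correct dependence on $\eps$. Similar variance parameters appear in~\cite{BGJLR,Ade}, where $Q$ ranges over all sets of slots.

\begin{lemma}\label{lem:lift}
Let $A_1,\dots,A_k$ be forms on $\prod_{j\in\Omega}\R^{d_j}$, where $d_j\le d$ and $d\ge2$, and let $\Omega=\Omega_1\sqcup\Omega_2$. Let $L\ge1$ and $\beta_j>0$, and let $\cX$ be a set of tuples $x$ with $\|x_j\|_{\ell_2}^2\le L\beta_j$ for all $j$. Suppose that
\[
\beta_Q\sum_i\|A_i[Q;x]\|^2\le v
\]
whenever $x\in\cX$ and $Q$ is a subset of $\Omega_1$ or of $\Omega_2$. Then
\[
\E\sup_{x\in\cX}|A_\epsilon(x)|^2\lesssim vL\log d.
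\]
\end{lemma}

\begin{proof}
We may assume that $L$ is an integer and, after rescaling the slots, that $\beta_j=1/L$. By adding a coordinate on which the forms vanish, we may also assume that all $x_j$ are unit vectors.

Let $\partial_c$ be the map from $L$-fold to $(L-1)$-fold tensors that contracts one position with the basis vector $e_c$, averaged over the $L$ positions. For a unit vector $z$,
\[
\partial_cz^{\otimes L}=z(c)z^{\otimes(L-1)},\qquad
\big\langle\partial_c^{\mathsf T}z^{\otimes(L-1)},\partial_{c'}^{\mathsf T}z^{\otimes(L-1)}\big\rangle=\frac{1_{c=c'}}L+\Big(1-\frac1L\Big)z(c)z(c').
\]
Define
\[
H_i=\sum_cA_i(c)\bigotimes_{j\in\Omega_1}\partial_{c_j}^{\mathsf T}\otimes\bigotimes_{j\in\Omega_2}\partial_{c_j},\qquad
\xi=\bigotimes_{j\in\Omega_1}x_j^{\otimes(L-1)}\otimes\bigotimes_{j\in\Omega_2}x_j^{\otimes L},
\]
and let $\xi'$ be defined like $\xi$ with $L$ and $L-1$ exchanged. Then $\langle\xi',H_i\xi\rangle=A_i(x)$ and
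\[
\|H_i\xi\|^2=\sum_{Q\subseteq\Omega_1}L^{-|Q|}(1-1/L)^{|\Omega_1\smallsetminus Q|}\|A_i[Q;x]\|^2.
\]
The same formula with $\Omega_2$ holds for $\|H_i^{\mathsf T}\xi'\|^2$.

The symmetric matrices $M_i=\left(\begin{smallmatrix}0&H_i\\H_i^{\mathsf T}&0\end{smallmatrix}\right)$ have order $N\le2(d+1)^{L|\Omega|}$. The unit vectors $\xi_\pm=(\xi',\pm\xi)/\sqrt2$ satisfy
\[
\langle\xi_\pm,M_i\xi_\pm\rangle=\pm A_i(x),\qquad\sum_i\|M_i\xi_\pm\|^2\le v':=2^{|\Omega|}v.
\]
Let $Z=\sup_{\cX}|A_\epsilon(x)|$. For $\theta>0$, it follows that $\theta Z-\theta^2v'/2$ is at most the largest eigenvalue of $\sum_iX_i$, where $X_i=\theta\epsilon_iM_i-\theta^2M_i^2/2$.

We have $\E e^{X_i}=\cosh(\theta M_i)e^{-\theta^2M_i^2/2}\preceq I$. By~\cite[Corollary~3.3]{Tro}, a fixed symmetric matrix $M$ and a random symmetric matrix $X$ satisfy $\E\tr e^{M+X}\le\tr e^{M+\log\E e^X}$. Applying this $k$ times gives $\E\tr e^{\sum_iX_i}\le N$. Hence $\E e^{\theta Z}\le Ne^{\theta^2v'/2}$, and so $\Pr[Z\ge z]\le Ne^{-z^2/(2v')}$ for $z>0$. Integrating gives $\E Z^2\le2v'(1+\log N)$.
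\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
By the multilinear Hardy--Littlewood inequality~\cite{PP}, the coefficient array of an $h$-linear form $B$ has Euclidean norm $\lesssim\|B\|_\rnorm$ when $r\ge2h$. So $\|A_i[Q;x]\|\lesssim\|A_i\|_\rnorm$ whenever $|Q|\le\lceil t/2\rceil$ and all $x_j$ lie in the unit ball of $\ell_r$. Apply Lemma~\ref{lem:lift} with $L=n^{1-2/r}$, $\beta_j=1$ and parts of sizes $\lceil t/2\rceil$ and $\lfloor t/2\rfloor$.
\end{proof}

\subsection{Bounded vectors of given mass}
Theorem~\ref{thm:dev} will follow from the next estimate by a dyadic decomposition. Number the slots $0,\dots,t-1$. Given $m_0,\dots,m_{t-1}\in[1,n]$, put
\[
\cX=\{x:\|x_j\|_{\ell_\infty}\le1,\ \|x_j\|_{\ell_1}\le m_j\text{ for all }j\},
\]
and set $b_j=m_j^{2/t}$, $b=\prod_jb_j$ and $L=\max_jm_j^{1-2/t}$. Note that $\|x_j\|_{\ell_2}^2\le m_j\le Lb_j$ on $\cX$.

\begin{proposition}\label{prop:main}
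For $t\ge3$ and fixed $A_1,\dots,A_k\in\Pi_n^{(t)}$,
\[
\E\sup_{x\in\cX}|A_\epsilon(x)|^2\lesssim kLb\log n.
\]
\end{proposition}

By symmetry we may assume that $m_0\le m_1\le\dots\le m_{t-1}$. Write $m(Q)=\min_{j\in Q}m_j$. Let $A\in\Pi_n^{(t)}$ and $x\in\cX$. If $Q$ and its complement $Q^c$ are nonempty, then the entries of $A[Q;x]$ have absolute value at most $1$, and these absolute values sum to at most $m(Q^c)$. Hence
\begin{equation}\label{eq:mass}
\|A[Q;x]\|^2\le m(Q^c).
\end{equation}
Moreover, $|A(x)|^2\le m_0^2\le b$, and $m(Q^c)\le b_{Q^c}$ when $|Q|\le t/2$. Therefore
\begin{equation}\label{eq:half}
b_Q\|A[Q;x]\|^2\le b\qquad\text{whenever }|Q|\le t/2.
\end{equation}
For even $t$, Proposition~\ref{prop:main} follows from~\eqref{eq:half} and Lemma~\ref{lem:lift}, with $\beta_j=b_j$ and two parts of equal size.

Now let $t$ be odd. We follow the plan of Janzer and Manohar~\cite{JM}. Coefficients that contain a heavy tuple are treated directly, and the others by Cauchy--Schwarz and decoupling as in~\cite{AGKM}.

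Call $\{1,3,\dots,t-2\}$ and $\{2,4,\dots,t-1\}$ the two \emph{sides}. If $P$ is one side, then $\bar P$ denotes the other, and $m(\bar P)\le m_2$. With $W=b/m_0$ we have
\begin{equation}\label{eq:W}
b_P\le W,\qquad m_1\le W,\qquad b_Pb_{\bar P}\,m_2\le LW^2,\qquad m_2\le W\ \text{ if }t\ge5.
\end{equation}
The first inequality holds because $|P^c|>t/2$. The second and fourth follow from $b\ge m_0^{2/t}m_1^{2-2/t}$ and $b\ge m_0^{4/t}m_2^{2-4/t}$. The third follows from $b_Pb_{\bar P}=b/b_0$, $m_2\le Lb_2$ and $m_0^2/b_0=b_0^{t-1}\le b/b_2$.

In the applications of Lemma~\ref{lem:lift} below, $\beta_j=b_j$ for the original slots unless stated otherwise.

\subsection{Heavy tuples}
For a nonempty set $J$ of slots, the \emph{degree} of $a\in[n]^J$ is
\[
\deg(a)=\sum_i\sum_{c:\,c_J=a}|A_i(c)|\le k.
\]
To \emph{merge} $J$ means to regard these slots as a single slot $*$, which takes vectors $w$ indexed by $[n]^J$.

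Consider the sets $J=\{0\}\cup Q$, where $Q$ is a nonempty subset of a side $P$. Put
\[
\kappa_J=b_{P\smallsetminus Q}\,m(\bar P),\qquad\tau_J=\frac{k\kappa_J}{LW},
\]
and call $a\in[n]^J$ \emph{heavy} if $\deg(a)>\tau_J$. Assign each $c\in[n]^t$ to one such $J$ for which $c_J$ is heavy, if there is one. This splits each $A_i$ into forms $A_i^J$ and a \emph{light} remainder, all in $\Pi_n^{(t)}$. It suffices to prove Proposition~\ref{prop:main} for each of these boundedly many parts.

To treat the forms $A_i^J$, merge $J$. Given $x\in\cX$, let $w(a)=\prod_{j\in J}x_j(a_j)$ for heavy $a$ and $w(a)=0$ otherwise. Substituting $w$ in slot $*$ reproduces $A_i^J(x)$, and
\[
\|w\|_{\ell_2}^2\le\frac1{\tau_J}\sum_a|x_0(a_0)|\deg(a)\le\frac{km_0}{\tau_J}=\frac{Lb}{\kappa_J}.
\]
Apply Lemma~\ref{lem:lift} with $\beta_*=b/\kappa_J$ and the parts $\{*\}\cup(P\smallsetminus Q)$ and $\bar P$. A set of slots without $*$ contributes at most $kb$, by~\eqref{eq:half}. A set with $*$ contributes at most $k\beta_*b_{P\smallsetminus Q}\,m(\bar P)=kb$, by~\eqref{eq:mass}. This gives the required bound.

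\subsection{The light part}
From now on the $A_i$ denote the light forms. Thus every $a\in[n]^J$ has degree at most $\tau_J$, for each $J$ as above. For a set $R$ of slots, let
\[
N_R=\sup_{x\in\cX}\|A_\epsilon[R;x]\|.
\]
Let $\widetilde N_R$ be the same supremum with the constraint on slot $0$ relaxed to $\|x_0\|_{\ell_\infty}\le1$ and $\|x_0\|_{\ell_1}\le m_1$.

\begin{lemma}\label{lem:light}
Let $Q$ be a nonempty subset of a side $P$ and let $J=\{0\}\cup Q$. Then
\[
\E N_J^2\lesssim k\kappa_J\log n\qquad\text{and}\qquad\E\widetilde N_Q^2\lesssim k(b_1\kappa_J+LW)\log n.
\]
\end{lemma}

\begin{proof}
Suppose that we merge a set $J'$ whose tuples all have degree at most $\tau$. Substitute a unit vector $w$ in slot $*$, and let the other $x_j$ have entries in $[-1,1]$. For a set $R$ of unmerged slots we then have
\begin{equation}\label{eq:unit}
\sum_i\|A_i[R;w,x]\|^2\le\begin{cases}\tau&\text{if }R\ne\emptyset,\\ \tau\min_{j\notin J'}\|x_j\|_{\ell_1}&\text{if }R=\emptyset.\end{cases}
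\end{equation}
Indeed, each entry of $A_i[R;w,x]$ is a sum $\sum_c\alpha_cw(c_{J'})$ over the $c$ with a given restriction to $R$, where $|\alpha_c|\le|A_i(c)|$. The sum $\sum_c|\alpha_c|$ is at most $1$ in the first case and at most $\min_{j\notin J'}\|x_j\|_{\ell_1}$ in the second. By Cauchy--Schwarz, the square of the entry is at most this bound times $\sum_c|A_i(c)|w(c_{J'})^2$. Summing over the entries and over $i$ gives~\eqref{eq:unit}.

For the first estimate merge $J$, so that $N_J$ is the supremum of $|A_\epsilon(w,x)|$ over unit vectors $w$ and $x\in\cX$. If $t\ge5$, apply Lemma~\ref{lem:lift} with $\beta_*=1/L$ and the parts $\{*\}\cup(P\smallsetminus Q)$ and $\bar P$. Sets with $*$ contribute at most $k\kappa_J/L$, by~\eqref{eq:mass}. Sets without $*$ contribute at most $\tau_JW=k\kappa_J/L$, by~\eqref{eq:unit} and~\eqref{eq:W}.

If $t=3$, only the slot $*$ and one slot $j$ remain, and $\kappa_J=m_j$. Apply Lemma~\ref{lem:lift} with $1$ in place of $L$, $\beta_*=1$, $\beta_j=m_j$ and the parts $\{*\}$ and $\{j\}$. By~\eqref{eq:mass}, and~\eqref{eq:unit} with $\tau=k$, we may take $v=km_j$.

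For the second estimate merge $Q$. Take $\beta_*=1/L$, $\beta_0=b_1$ and the parts $\{*,0\}\cup(P\smallsetminus Q)$ and $\bar P$. Sets with $*$ contribute at most $kb_1\kappa_J/L$. By~\eqref{eq:unit} with $\tau=k$, the other sets contribute at most
\[
k\max\{m_1,\ b_1b_{P\smallsetminus Q},\ b_{\bar P}\}\le kW.
\]
Here we used~\eqref{eq:W} and $b_1b_{P\smallsetminus Q}\le b_P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} for the light part]
Write $N_0=N_{\{0\}}$ and $K=kLW\log n$. By Cauchy--Schwarz, $|A_\epsilon(x)|^2\le m_0N_0^2$ on $\cX$. So it suffices to show that $\E N_0^2\lesssim K$.

Let $y_i(x)=A_i[\{0\};x]\in\R^n$. This vector has entries in $[-1,1]$ and $\ell_1$-norm at most $m_1$. Let $I$ be a uniformly random subset of $[k]$, let $A'=\sum_{i\notin I}\epsilon_iA_i$, and define the $2(t-1)$-linear forms
\[
B_i(x,x')=\big\langle y_i(x),A'[\{0\};x']\big\rangle.
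\]
Expand $\|\sum_i\epsilon_iy_i(x)\|^2$. Each ordered pair $i\ne i'$ satisfies $i\in I$ and $i'\notin I$ with probability $1/4$, so
\begin{equation}\label{eq:decouple}
\E N_0^2\le km_1+4\,\E\sup_{x\in\cX}\Big|\sum_{i\in I}\epsilon_iB_i(x,x)\Big|.
\end{equation}

Condition on $I$ and $A'$, and apply Lemma~\ref{lem:lift} to the $B_i$. Let each part consist of one side of $x$ together with the opposite side of $x'$. The sets of slots to be considered are then the pairs $(R,Q)$, with $R\subseteq\bar P$ in $x$ and $Q\subseteq P$ in $x'$, for a side $P$.

Let $N'$ and $\widetilde N'$ be the suprema defined above with $A'$ in place of $A_\epsilon$. By Jensen's inequality, their second moments are at most those of $N$ and $\widetilde N$. For $R\ne\emptyset$, view $A_i[\{0\}\cup R;x]$ as a matrix with columns indexed by slot $0$. Its absolute row and column sums are at most $1$, so its operator norm is at most $1$. Consequently,
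\[
\|B_i[(R,Q);(x,x)]\|\le\begin{cases}N'_{\{0\}\cup Q}&\text{if }R\ne\emptyset,\\ \sqrt{m_1}\,N_0'&\text{if }R=Q=\emptyset,\\ \widetilde N'_Q&\text{if }R=\emptyset\ne Q.\end{cases}
\]
Square these bounds, multiply by $b_Rb_Q$ and take expectations. If $Q=\emptyset$, the result is at most $W\,\E N_0^2$, by~\eqref{eq:W}. If $Q\ne\emptyset$, then Lemma~\ref{lem:light}, the inequality $b_1\le b_{\bar P}$ and~\eqref{eq:W} show that it is
\[
\lesssim k\big(b_Pb_{\bar P}\,m_2+LWb_P\big)\log n\lesssim WK.
\]
So Lemma~\ref{lem:lift} applies with a value $v$, depending on $I$ and $A'$, that satisfies $\E v\lesssim kW(\E N_0^2+K)$. Now~\eqref{eq:decouple} gives
\[
\E N_0^2\lesssim kW+\sqrt{L\log n\cdot\E v}\lesssim K+\sqrt{K(\E N_0^2+K)}.
\]
Hence $\E N_0^2\lesssim K$.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:dev}]
Let $\|x\|_{\ell_r}\le1$. The $i$th largest coordinate of $x$ has absolute value at most $i^{-1/r}$. So $x=\sum_mm^{-1/r}x^{(m)}$, where $m$ runs over the powers of two in $[1,n]$ and $x^{(m)}$ has at most $m$ nonzero entries, all in $[-1,1]$. For fixed $A_i\in\Pi_n^{(t)}$, Proposition~\ref{prop:main} therefore gives
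\[
\E\|A_\epsilon\|_\rnorm\lesssim\sqrt{k\log n}\sum_{m_0,\dots,m_{t-1}}\big(\max_jm_j\big)^{\frac12-\frac1t}\prod_jm_j^{\frac1t-\frac1r}.
\]
There are $O((\log n)^t)$ terms. Each is at most $n^{1/2-1/r}$ if $2\le r\le t$, and at most $n^{3/2-1/t-t/r}$ if $r\ge t$. Hence $\E\|A_\epsilon\|_\rnorm\le c_0\sigma\sqrt k$ for some $c_0=c_0(t)$. The case $k=1$ shows that every form in $\Pi_n^{(t)}$ has norm at most $c_0\sigma$.

Let $Z$ be the norm in~\eqref{eq:dev}. By symmetrization, $\E Z\le2c_0\sigma/\sqrt k$. Changing one $A_i$ changes $Z$ by at most $2c_0\sigma/k$. For $\eps\ge4c_0\sigma/\sqrt k$, the bounded differences inequality gives
\[
\Pr[Z>\eps]\le\exp\Big(-\frac{k\eps^2}{8c_0^2\sigma^2}\Big).
\]
For smaller $\eps$ the right-hand side is at least $e^{-2}$. So~\eqref{eq:dev} holds with $c=1/(8c_0^2)$ and $c'=e^2$.
\end{proof}

\begin{thebibliography}{BGJ+24}

\bibitem[Ade25]{Ade} I.~Aden-Ali. On the injective norm of sums of random tensors and the moments of Gaussian chaoses. arXiv:2503.10580.

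\bibitem[AGKM23]{AGKM} O.~Alrabiah, V.~Guruswami, P.~K. Kothari and P.~Manohar. A near-cubic lower bound for 3-query locally decodable codes from semirandom CSP refutation. STOC 2023.

\bibitem[Alt20]{Alt} D.~Altman. On Szemer\'edi's theorem with differences from a random set. \emph{Acta Arith.} 195, 2020.

\bibitem[AR94]{AR} N.~Alon and Y.~Roichman. Random Cayley graphs and expanders. \emph{Random Structures Algorithms} 5, 1994.

\bibitem[AT26]{AT} D.~Altman and N.~Tung. Randomly piercing algebraic sets. arXiv:2606.19677.

\bibitem[BC24]{BC} J.~Bri\"et and D.~Castro-Silva. On the threshold for Szemer\'edi's theorem with random differences. \emph{Electron. J. Combin.} 31, 2024.

\bibitem[BDG19]{BDG} J.~Bri\"et, Z.~Dvir and S.~Gopi. Outlaw distributions and locally decodable codes. \emph{Theory Comput.} 15, 2019.

\bibitem[BG20]{BG} J.~Bri\"et and S.~Gopi. Gaussian width bounds with applications to arithmetic progressions in random settings. \emph{Int. Math. Res. Not.}, 2020.

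\bibitem[BGJ+24]{BGJLR} A.~S. Bandeira, S.~Gopi, H.~Jiang, K.~Lucca and T.~Rothvoss. A geometric perspective on the injective norm of sums of random tensors. arXiv:2411.10633.

\bibitem[BHKL25]{BHKL} A.~Basu, J.-T. Hsieh, P.~K. Kothari and A.~D. Lin. Improved lower bounds for all odd-query locally decodable codes. FOCS 2025.

\bibitem[BR16]{BR} J.~Bri\"et and S.~Rao. Arithmetic expanders and deviation bounds for random tensors. arXiv:1610.03428.

\bibitem[Bri21]{Bri} J.~Bri\"et. Subspaces of tensors with high analytic rank. \emph{Online J. Anal. Comb.} 16, 2021.

\bibitem[Dah26]{Dah} G.~Dahia. Szemer\'edi's theorem with random differences and arithmetic Kakeya. arXiv:2610.18859.

\bibitem[FLW16]{FLW} N.~Frantzikinakis, E.~Lesigne and M.~Wierdl. Random differences in Szemer\'edi's theorem and related results. \emph{J. Anal. Math.} 130, 2016.

\bibitem[GW10]{GW} W.~T. Gowers and J.~Wolf. The true complexity of a system of linear equations. \emph{Proc. Lond. Math. Soc.} 100, 2010.

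\bibitem[JM24]{JM} O.~Janzer and P.~Manohar. A $k^{q/(q-2)}$ lower bound for odd query locally decodable codes from bipartite Kikuchi graphs. arXiv:2411.14276.

\bibitem[KdW04]{KdW} I.~Kerenidis and R.~de~Wolf. Exponential lower bound for 2-query locally decodable codes via a quantum argument. \emph{J. Comput. System Sci.} 69, 2004.

\bibitem[Man21]{Man} F.~Manners. True complexity and iterated Cauchy--Schwarz. arXiv:2109.05731.

\bibitem[Pra81]{PP} T.~Praciano-Pereira. On bounded multilinear forms on a class of $\ell^p$ spaces. \emph{J. Math. Anal. Appl.} 81, 1981.

\bibitem[Tro12]{Tro} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.

\bibitem[Vio09]{Vio} E.~Viola. The sum of $d$ small-bias generators fools polynomials of degree $d$. \emph{Comput. Complexity} 18, 2009.

\end{thebibliography}

\end{document}
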